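\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Optimal smoothness in the $L_p$ Minkowski problem]{Optimal smoothness in the $L_p$ Minkowski problem\\ for $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^n$ solve the $L_p$ Minkowski problem for $p<1$ and a positive H\"older continuous density. We prove that $\pa K$ is $C^{1,1/(n+p-2)}$ if $3-n\le p\le 4-n$, which is optimal, and that it is $C^{2,\alpha}$ if $p<3-n$. For $p>4-n$, a $C^1$ boundary is always $C^{1,\alpha}$, and the optimal exponent is again $1/(n+p-2)$ when $p>-1$.
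\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal K_0^n$, $n\ge3$, be the family of convex bodies in $\R^n$ containing the origin $o$, possibly on the boundary. The $L_p$ area measure of $K\in\mathcal K_0^n$, introduced by Lutwak \cite{Lut}, is $dS_{K,p}=h_K^{1-p}dS_K$, where $h_K$ is the support function and $S_K$ is the surface area measure. We consider the $L_p$ Minkowski problem
\begin{equation}\label{problem}
dS_{K,p}=f\,d\mathcal H^{n-1}\quad\text{on $S^{n-1}$}
\end{equation}
for $p<1$ and a Borel function $f$ with $0<\tau_1\le f\le\tau_2$. This is the weak form of the Monge-Amp\`ere equation $h^{1-p}\det(\nabla^2h+hI)=f$. Solutions exist for $-n<p<1$ by Chou and Wang \cite{CW}; more general data are treated by Chen, Li and Zhu \cite{CLZ1,CLZ2} and by Bianchi, B\"or\"oczky, Colesanti and Yang \cite{BBCY}.

If $o\in\pa K$, then $h_K$ vanishes on the exterior normal cone $N(K,o)$, the equation is singular there, and $K$ may have a facet. Our subject is how smooth $\pa K$ is in this situation. Theorem~\ref{known} collects earlier results, and Theorems~\ref{main} and~\ref{bounded} contain the new ones. We write $X_0$ for the set of $x\in\pa K$ with $N(K,x)\subset N(K,o)$.

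Claims (i) and (ii) below go back to Caffarelli \cite{Caf90a} and to Chou and Wang \cite{CW}; they are proved in this form by Bianchi, B\"or\"oczky and Colesanti \cite{BBC}. Claim (iii) is the main theorem of \cite{BBC}, and (iv) is due to Choi, Kim and Lee \cite{CKL}.

\begin{theorem}[\cite{BBC,Caf90a,CKL,CW}]\label{known}
Let $K\in\mathcal K_0^n$ solve \eqref{problem}, where $p<1$ and $0<\tau_1\le f\le\tau_2$.
\begin{enumerate}[(i)]
\item We have $\dim N(K,o)\le n-1$, and $h_K$ is differentiable outside $N(K,o)$. Moreover, $\pa K$ is $C^1$ if and only if $\dim N(K,o)\le1$.
\item If $p\le2-n$, then $o\in\inte K$.
\item If $p<4-n$, or if $\mathcal H^{n-1}(X_0)=0$, then $\pa K$ is $C^1$.
\item If $p\le3-n$ and $f$ is smooth, then $\pa K$ is $C^{1,1}$.
\end{enumerate}
\end{theorem}

For every $p\in[3-n,1)$, Choi, Kim and Lee \cite{CKL} also construct a solution with smooth positive $f$ whose boundary is no better than $C^{1,1/(n+p-2)}$. We show that no solution is worse than these examples throughout the range of Theorem~\ref{known}~(iii), including its endpoint. H\"older continuity of $f$ is enough.

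\begin{theorem}\label{main}
Let $K\in\mathcal K_0^n$ solve \eqref{problem}, where $p<1$ and $f$ is positive and H\"older continuous.
\begin{enumerate}[(i)]
\item If $p<3-n$, then $\pa K$ is $C^{2,\alpha}$ for some $\alpha>0$.
\item If $3-n\le p\le4-n$, then $\pa K$ is $C^{1,\frac1{n+p-2}}$.
\item The conclusion of (ii) also holds for $p>4-n$, provided that either $p>-1$ and $\pa K$ is $C^1$, or $o$ lies in the relative interior of a facet of $K$.
\item If $p\ge3-n$ and $o$ lies in the relative interior of a facet, then $\pa K$ is not $C^2$, and it is not $C^{1,\alpha}$ for any $\alpha\in(\frac1{n+p-2},1]$.
\end{enumerate}
\end{theorem}

Solutions as in (iv) exist for all $p\in[3-n,1)$, see Example~\ref{example}. Hence the range in (i) and the exponent in (ii) and (iii) are optimal. For densities that are merely bounded, the conclusion of Theorem~\ref{known}~(iii) can be strengthened as follows.

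\begin{theorem}\label{bounded}
Let $K\in\mathcal K_0^n$ solve \eqref{problem}, where $p<1$ and $0<\tau_1\le f\le\tau_2$. If $\pa K$ is $C^1$, then it is $C^{1,\alpha}$ for some $\alpha>0$ depending only on $n$, $p$ and $\tau_2/\tau_1$. This is the case if $p\le4-n$ or $\mathcal H^{n-1}(X_0)=0$.
\end{theorem}

Solutions of \eqref{problem} shrink homothetically under an anisotropic flow by the power $1/(1-p)$ of the Gauss curvature. For such flows, Daskalopoulos and Savin \cite{DS} prove $C^{1,\alpha}$ regularity, with an unspecified $\alpha$, for the powers corresponding to $p<4-n$. At the power corresponding to $p=4-n$ they obtain a logarithmic modulus of continuity of the normal. Thus the new part of Theorem~\ref{bounded} is the H\"older estimate for $p\ge4-n$. Chou and Wang \cite{CW} obtain $C^{1,\alpha}$ regularity for Lipschitz $f$, using a more restrictive notion of solution which forces $\mathcal H^{n-1}(X_0)=0$ (see \cite{BBC}). Flows with a non-degenerate flat side are studied by Huang, Wang and Zhou \cite{HWZ}, and the free boundary problem arising for $p>1$ by Jin, Tu and Xiong \cite{JTX}.

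Both theorems are derived from a statement about the restriction of $h_K$ to a hyperplane. It will be applied with $d=n-1$ and $q=1-p$, so that $m=n+p-2$. We write $B_r$ for the open ball of radius $r$ centred at $o$.

\begin{prop}\label{euclid}
Let $d\ge2$, $0<q<d$ and $m=d-q$. Let $v:\R^d\to[0,\infty)$ be a strictly convex Lipschitz function with $v(o)=0$ which is differentiable outside $o$ and satisfies
\begin{equation}\label{MA}
\det D^2v=g\,v^{-q}\quad\text{in $\R^d\setminus\{o\}$}
\end{equation}
in the sense of measure, where $g$ lies between two positive constants on $B_2$. Then there is $c>0$ such that
\begin{equation}\label{monotone}
\langle Dv(x)-Dv(z),x-z\rangle\ge c\,\|x-z\|^{1+1/\alpha}
\end{equation}
for all $x,z\ne o$ close to $o$, with the following values of $\alpha$.
\begin{enumerate}[(i)]
\item In general, $\alpha>0$ depends only on $d$, $q$ and $\sup_{B_2}g/\inf_{B_2}g$.
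\item Let $g$ be H\"older continuous on $B_2$ and $m\ge1$. If $m\le2$, or $q<2$, or $\inf_{x\ne o}v(x)/\|x\|>0$, then one may take $\alpha=1/m$.
\item Let $g$ be H\"older continuous on $B_2$ and $m<1$. Then one may take $\alpha=1$, and $(D^2v)^{-1}$, extended by zero at $o$, is H\"older continuous near $o$.
\end{enumerate}
\end{prop}

Nothing is assumed about the Monge-Amp\`ere mass of $v$ at $o$, which is the area of the possible facet. The idea of the proof is to compare the convexity defect of $v$ on three collinear points with that of the function $s^{m+1}$. At an extremal triple, variations along the line control the second derivatives in its direction, and variations across it control the rest of the determinant. For $m>1$ this contradicts \eqref{MA} only if the value of $v$ at the first point is not much larger than its value at the last one. We enforce this by weighting the comparison function with a negative power of $v$. A growth estimate along rays from $o$ shows that a sufficiently large power is admissible.

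The method belongs to the family of Korevaar's concavity maximum principle \cite{Kor}. The oscillation of $g$ is absorbed by perturbing the modulus, as in Ishii and Lions \cite{IL}.

Theorem~\ref{main} has the following consequences in low dimensions and for the logarithmic Minkowski problem.

\begin{corollary}\label{cor}
Let $K$, $p$ and $f$ be as in Theorem~\ref{main}.
\begin{enumerate}[(i)]
\item If $n=3$ and $p\ge0$, then $\pa K$ is $C^{1,\frac1{1+p}}$. If $n=4$ and $p=0$, then $\pa K$ is $C^{1,\frac12}$.
\item Let $p\ge3-n$, and let $n\le5$ or $p>-1$. Then either $\dim N(K,o)\ge2$, or $\pa K$ is $C^{1,\frac1{n+p-2}}$.
\end{enumerate}
\end{corollary}

We have not been able to prove the alternative in (ii) when $n\ge6$ and $4-n<p\le-1$. In that range, if $o$ is a smooth boundary point that is not in the relative interior of a facet, we only obtain the exponent of Theorem~\ref{bounded}.

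Section~\ref{secprelim} fixes the notation and lists the results that we quote. Section~\ref{secestimates} contains the estimates for \eqref{MA}, and Proposition~\ref{euclid} is deduced from them in Section~\ref{secprop}. We return to convex bodies in Section~\ref{secthm}.

\section{Notation and preliminaries}\label{secprelim}

We refer to Schneider \cite{Sch} for convex bodies and to Figalli \cite{Fig} for Monge-Amp\`ere equations. The Lebesgue measure of $Z\subset\R^d$ is $|Z|$, and $A[\xi]=\langle A\xi,\xi\rangle$ for a symmetric matrix $A$. A convex function $\phi$ has the Monge-Amp\`ere measure $\mu_\phi(E)=|\pa\phi(E)|$, where $\pa\phi$ is the subdifferential. Equations and inequalities for $\det D^2\phi$ refer to this measure.

Let $Z$ be a bounded open convex set. We call it \emph{normalised} if $B_1\subset Z\subset B_d$; by John's theorem this can be achieved by an affine map. For $x\in Z$ we set
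\[
\varrho_Z(x)=\inf\Big\{\frac{l(x)}{\sup_Zl}:\ l\text{ is affine and positive on }Z\Big\}.
\]
This quantity is affine invariant. If $Z$ is normalised, it lies between $\dist(x,\pa Z)/(2d)$ and $\dist(x,\pa Z)$. Choosing $l$ that vanishes at $x^*$, we see that
\begin{equation}\label{rho}
\varrho_Z\big(z+\vartheta(x^*-z)\big)\le1-\vartheta\quad\text{for $z\in Z$, $x^*\in\pa Z$ and $0\le\vartheta<1$.}
\end{equation}

The following facts can be found in \cite[Chapter 2]{Fig}. Here $\phi$ and $\psi$ are convex and continuous on $\cl Z$.
\begin{enumerate}[(a)]
\item We have $\mu_{\phi+\psi}\ge\mu_\phi+\mu_\psi$. If $U\subset Z$ is open, $\mu_\psi\ge\mu_\phi$ in $U$ and $\psi\le\phi$ on $\pa U$, then $\psi\le\phi$ in $U$. Consequently, if $\det D^2\phi\le F$ with $F$ continuous, $\psi$ is $C^2$ and $\psi-\phi$ has a local maximum at $x$, then $\det D^2\psi(x)\le F(x)$.
\item Every finite Borel measure on $Z$ equals $\mu_\phi$ for some $\phi$ vanishing on $\pa Z$. This function satisfies Alexandrov's estimate $|\phi(x)|^d\le C(d)\varrho_Z(x)|Z|\mu_\phi(Z)$.
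\item Let $\phi=0$ on $\pa Z$ and $\lambda>0$. If $\det D^2\phi\ge\lambda$, then $\lambda|Z|^2\le C(d)\max|\phi|^d$. If $\det D^2\phi\le\lambda$, then $\lambda|Z|^2\ge c(d)\max|\phi|^d$.
\end{enumerate}
We also need Caffarelli's interior estimate \cite{Caf90b}, see \cite[Chapter 4]{Fig}.

\begin{theorem}[Caffarelli]\label{schauder}
Let $Z$ be convex with $B_r\subset Z\subset B_R$. Let the convex function $\phi$ vanish on $\pa Z$ and solve $\det D^2\phi=F$, where $F\in C^{0,\alpha}(Z)$, $0<\alpha<1$, and $\inf F>0$. Then the $C^{2,\alpha}(B_{r/2})$ norm of $\phi$ is bounded in terms of $d$, $r$, $R$, $\alpha$, $\inf F$ and $\|F\|_{C^{0,\alpha}}$.
\end{theorem}

The passage from the sphere to $\R^{n-1}$ is provided by \cite[Lemma 3.1]{BBC}.

\begin{lemma}\label{transfer}
If $K$ solves \eqref{problem} and $e\in S^{n-1}$, then the function $v(x)=h_K(x+e)$ on $e^\bot$ satisfies $v^{1-p}\det D^2v=g$ in the sense of measure, where
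\[
g(x)=(1+\|x\|^2)^{-\frac{n+p}2}f\Big(\frac{x+e}{\|x+e\|}\Big).
\]
\end{lemma}

From here to the end of Section~\ref{secprop}, $v$ is as in Proposition~\ref{euclid} and $L$ is its Lipschitz constant. A constant is \emph{universal} if it depends only on $d$, $q$ and $\sup_{B_2}g/\inf_{B_2}g$. The positive constants $c$ and $C$ may change from line to line, and may also depend on $v$, $g$ and fixed exponents.

By the \emph{H\"older case} we mean that $g\in C^{0,2\gamma}(B_2)$ for some $\gamma\in(0,1/2)$, which we are free to decrease. In this case Theorem~\ref{schauder} shows that $v$ is $C^2$, with positive definite Hessian, in $B_2\setminus\{o\}$.

For $z\ne o$, let $\ell_z$ be the affine function tangent to $v$ at $z$. The \emph{section} of height $\lambda>0$ at $z$ is the bounded convex set $Z(z,\lambda)=\{v<\ell_z+\lambda\}$. The \emph{convexity defect} of $v$ is
\[
\Delta(x_0,x_2,\theta)=(1-\theta)v(x_0)+\theta v(x_2)-v(x_1),\qquad x_1=(1-\theta)x_0+\theta x_2.
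\]
It is concave in $\theta\in[0,1]$, and therefore
\begin{equation}\label{defect1}
\Delta(x_0,x_2,\theta)\ge2\theta(1-\theta)\Delta(x_0,x_2,\tfrac12).
\end{equation}
Convexity also gives
\begin{equation}\label{defect2}
2\Delta(x,z,\tfrac12)\le v(x)-\ell_z(x)\le\langle Dv(x)-Dv(z),x-z\rangle,
\end{equation}
where the second inequality requires $x\ne o$. By the first inequality and strict convexity, $Z(z,\lambda)$ shrinks to $o$ when $z\to o$ and $\lambda\to0$.

\section{Estimates for a singular Monge-Amp\`ere equation in Euclidean space}\label{secestimates}

The first four lemmas concern the shape of sections. We begin with a variant of the boundary estimates of Caffarelli \cite{Caf90a} and Jerison \cite{Jer}. The barrier in the proof is Caffarelli's.

\begin{lemma}\label{barrier}
Let $Z$ be a bounded open convex set, let $\ell$ be affine and positive on $Z$, and let $0\le s<2$. Suppose that the convex function $\phi\in C(\cl Z)$ vanishes on $\pa Z$ and satisfies
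\[
\lambda_1\ell^{-s}\le\det D^2\phi\le\lambda_2\ell^{-s}
\]
with $\lambda_1>0$. Then there is $\delta\in(0,1)$, depending only on $d$, $s$ and $\lambda_2/\lambda_1$, such that $\varrho_Z(x)\ge\delta$ whenever $\phi(x)\le\frac14\min\phi$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is normalised, $\sup_Z\ell=1$ and $\lambda_1=1$. Then $\max|\phi|\ge c(d)$ by (c), and $\det D^2\phi\le C_1\dist(\cdot,\pa Z)^{-s}$ with $C_1=(2d)^s\lambda_2$. Put $\rho=(2-s)/(d+1)$. For $u\in S^{d-1}$, let $l_u(x)=h_Z(u)-\langle x,u\rangle$, let $x'$ be the projection of $x$ to $u^\bot$, and set
\[
\psi_u(x)=A\,l_u(x)^\rho(\|x'\|^2-C_0).
\]
If $C_0\ge2d^2$ is large enough, then $\psi_u$ is convex on $Z$ and
\[
\det D^2\psi_u=2^{d-1}A^dl_u^{d\rho-2}\big(\rho(1-\rho)(C_0-\|x'\|^2)-2\rho^2\|x'\|^2\big)\ge A^dl_u^{d\rho-2}.
\]

Suppose that $\psi_u(x)-\phi(x)$ has a positive maximum on $S^{d-1}\times\cl Z$, attained at $(u,x)$. Then $x\in Z$. Maximality in $u$ gives $l_u(x)^\rho\le2\dist(x,\pa Z)^\rho$, and maximality in $x$ gives $A^dl_u(x)^{d\rho-2}\le C_1\dist(x,\pa Z)^{-s}$ by (a). Since $2-d\rho\ge s$, this is impossible for large $A$. Thus $|\phi|\le AC_0\dist(\cdot,\pa Z)^\rho$, and the claim follows.
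\end{proof}

Assume that $0<\lambda_1\le\det D^2v\le\lambda_2$ on $Z(z,\lambda)$. Lemma~\ref{barrier} with $s=0$ and \eqref{rho} give $Z(z,\lambda/2)-z\subset(1-\delta)(Z(z,\lambda)-z)$. By iteration we recover Caffarelli's estimate \cite{Caf91}
\begin{equation}\label{shrink}
\diam Z(z,\lambda')\le(2\lambda'/\lambda)^{\gamma_1}\diam Z(z,\lambda)\quad\text{for $0<\lambda'\le\lambda$,}
\end{equation}
where $\gamma_1>0$ depends only on $d$ and $\lambda_2/\lambda_1$.

\begin{lemma}\label{doubling}
For $x$ close to $o$ we have $v(2x)\le Cv(x)$ and $v(x)\ge c\|x\|^{\beta_0}$, where $\beta_0$ is universal.
\end{lemma}

\begin{proof}
Let $t>0$ be so small that $\Omega_t=\{v<t\}\subset B_1$. By (c),
\begin{equation}\label{volume}
|\Omega_t|^2\,\inf_{B_2}g\le C(d)\,t^{d+q}.
\end{equation}
Let $\mu$ be the restriction of $\mu_v$ to $\Omega_t\setminus\{o\}$. We have
\[
\mu(\Omega_t)\le\sup_{B_2}g\,\sum_{j\ge0}(2^{-j-1}t)^{-q}|\Omega_{2^{-j}t}|.
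\]
As $q<d$, \eqref{volume} yields $|\Omega_t|\mu(\Omega_t)\le C_1t^d$ with $C_1$ universal.

Let $\phi$ vanish on $\pa\Omega_t$ and satisfy $\mu_\phi=\mu$. Let $\psi$ be the positively $1$-homogeneous function equal to $t$ on $\pa\Omega_t$. Applying (a) in $\Omega_t\setminus\{o\}$, we get $v\ge\psi+\phi$. For $x\in\pa\Omega_t$ and $0<\vartheta<1$, it follows from (b) and \eqref{rho} that
\[
v(\vartheta x)\ge\big(\vartheta-C_2(1-\vartheta)^{1/d}\big)v(x)
\]
with $C_2$ universal. Hence $v(\vartheta x)\ge v(x)/2$ for a universal $\vartheta<1$. Both claims follow by iteration.
\end{proof}

\begin{lemma}\label{polynomial}
There is a universal $N>1$ such that, if $z\ne o$ is close to $o$ and $t=v(z)$, then $t/2<v<2t$ on $Z(z,t^N)$.
\end{lemma}

\begin{proof}
We use the tilting argument of \cite{Caf90a}. We may assume that $Z(z,t)\subset B_1$. Let $l=\ell_z-t$ and $H(\lambda)=\sup_{Z(z,\lambda)}l>0$. We claim that
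\begin{equation}\label{tilt}
H(\lambda)\le(1-\delta/8)H(4\lambda)\quad\text{for $0<\lambda\le t/4$,}
\end{equation}
with $\delta\in(0,1)$ universal. Write $H=H(4\lambda)$. We may assume that $H(\lambda)\ge\frac34H$. Choose $x\in\cl Z(z,\lambda)$ with $l(x)=H(\lambda)$, and set
\[
\phi=v-\ell_z-4\lambda(2l/H-1),\qquad Z=\{\phi<0\}.
\]
Then $\phi(x)\le-\lambda$, and $\phi\ge0$ on $\pa Z(z,4\lambda)$. So $Z\subset Z(z,4\lambda)$ and $\min\phi\ge-4\lambda$. On $Z$ we have $H/2<l<H$, hence $t+H/2\le v\le2t+H$. Therefore Lemma~\ref{barrier} applies with $s=0$ and a universal $\delta$, and it gives $H-l(x)\ge\delta\sup_Z(H-l)$. At the point $z+\frac78(x-z)$ we have $\phi\le\frac78\lambda-\frac54\lambda<0$ and $l\le\frac78H$. This proves \eqref{tilt}.

Iterating \eqref{tilt}, we obtain $H(\lambda)\le C(\lambda/t)^{\gamma_2}$ with $\gamma_2>0$ universal. Let $N_1=2+1/\gamma_2$. For $z$ close to $o$ it follows that
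\begin{equation}\label{upper}
v<\tfrac43v(z)\quad\text{on $Z(z,v(z)^{N_1})$.}
\end{equation}

Put $N=N_1+1$, and suppose that $v(x)=t/2$ for some $x\in Z(z,t^N)$. By \eqref{defect2}, the midpoint $z'$ of $[x,z]$ satisfies $0\le v(x)+v(z)-2v(z')<t^N$. For small $t$ this gives $t/2\le v(z')\le3t/4$ and $v(z)-\ell_{z'}(z)<t^N\le v(z')^{N_1}$. This contradicts \eqref{upper} at $z'$.
\end{proof}

\begin{lemma}\label{hessian}
In the H\"older case, let $Z=Z(z,\lambda)\subset B_1$ and $v(z)/C_0\le v\le C_0v(z)$ on $Z$. Then, with constants that also depend on $C_0$,
\begin{gather}
D^2v(z)\ge c\,\lambda(\diam Z)^{-2}I,\label{hess1}\\
\|D^2v(x)^{-1}-D^2v(z)^{-1}\|\le C\lambda^{-1}(\|x-z\|/\lambda)^{2\gamma}\quad\text{for $\|x-z\|\le c\lambda$.}\label{hess2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Psi$ be an affine map, with linear part $A$, which takes a normalised set $Z^*$ onto $Z$. Then $\|A\|\le\diam Z\le2$. Since $Z$ contains a ball of radius $\lambda/(2L)$, we also have $\|A^{-1}\|\le C/\lambda$.

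The function $\phi=\lambda^{-1}(v-\ell_z-\lambda)\circ\Psi$ has minimum $-1$. Moreover, $\det D^2\phi$ is a constant multiple of $\big(g\,(v/v(z))^{-q}\big)\circ\Psi$, and by (c) the constant lies between $c$ and $C$. By Lemma~\ref{barrier}, the set $U=\{\phi<-1/2\}$ has distance at least $c$ from $\pa Z^*$. The bounded convex functions $\phi$ and $v\circ\Psi/v(z)$ are therefore $C$-Lipschitz on $U$. Thus $U$ contains a ball of radius $c$ centred at $\Psi^{-1}(z)$, and $\det D^2\phi$ has bounded $C^{0,2\gamma}(U)$ norm.

By Theorem~\ref{schauder}, $D^2\phi$ and hence $(D^2\phi)^{-1}$ have bounded $C^{0,2\gamma}$ norms on a smaller concentric ball. It remains to note that $(D^2v)^{-1}\circ\Psi=\lambda^{-1}A(D^2\phi)^{-1}A^T$.
\end{proof}

We turn to the maximum principles. For a fixed unit vector $e$ and a positive definite matrix $A$, let
\[
R(A)=\big(A[e]/\det A\big)^{1/(d-1)}.
\]
The passage to inverse matrices in the next lemma is familiar from Alvarez, Lasry and Lions \cite{ALL}.

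\begin{lemma}\label{matrix}
Let $A$ and finitely many $A_i$ be positive definite, and let $\theta_i,w_i>0$. If $A[\sum\theta_i\xi_i]\le\sum w_iA_i[\xi_i]$ for all $\xi_i\in\R^d$, then $R(A)\ge\sum\theta_i^2w_i^{-1}R(A_i)$.
\end{lemma}

\begin{proof}
From $A^{-1}[y]=\max_\xi(2\langle y,\xi\rangle-A[\xi])$ we get $A^{-1}\ge\sum\theta_i^2w_i^{-1}A_i^{-1}$. By Cramer's rule, $R(A)^{d-1}$ is the determinant of the restriction of the quadratic form $A^{-1}$ to $e^\bot$. Now apply Minkowski's determinant inequality.
\end{proof}

The first maximum principle concerns two points on a ray from $o$. We set
\[
v_\theta(x)=\frac{v(\theta x)}\theta,\qquad b_0=\frac q{d+1},\qquad\beta=1+\frac m{1+b_0}.
\]

\begin{prop}\label{rays}
In the H\"older case, for $\|x\|\le1$ and $0<\theta<1$ we have
\begin{equation}\label{ray0}
v(x)^{1+b_0}-v_\theta(x)^{1+b_0}\ge c\,(1-\theta^m)\|x\|^{m+1+b_0}.
\end{equation}
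In particular,
\begin{equation}\label{ray1}
v(x)\ge c\|x\|^\beta\quad\text{and}\quad v(x)-v_\theta(x)\ge c\,(1-\theta^m)\|x\|^{m+1}.
\end{equation}
\end{prop}

\begin{proof}
The inequalities \eqref{ray1} follow from \eqref{ray0} because $0\le v_\theta(x)\le v(x)\le L\|x\|$. We prove \eqref{ray0} in four steps.

\medskip
\textit{Step 1. An extremal pair.}
For small $\eta,\ve>0$, let
\[
\chi(s)=1+s^\gamma+\eta\log s,\qquad U(\theta)=1-\theta^m-\ve/\theta.
\]
No constant below depends on $\eta$ or $\ve$. Let $1/\Lambda$ be the maximum of
\[
\frac{U(\theta)\big(\|x\|^\beta\chi(\|x\|)\big)^{1+b_0}}{v(x)^{1+b_0}-v_\theta(x)^{1+b_0}}
\]
on the compact set where $0<\|x\|\le1$, $0<\theta<1$, $\chi(\|x\|)\ge0$ and $U(\theta)\ge0$. Let it be attained at $(re,\theta)$, where $\|e\|=1$. Both $\chi(r)$ and $U=U(\theta)$ are positive.

We will find a constant $r_0>0$ such that $r\ge r_0$ whenever $\ve$ is small in terms of $\eta$. Then the denominator is at least $v(re)^{b_0}\Delta(o,re,\theta)/\theta\ge c(1-\theta)$ by \eqref{defect1}, so $\Lambda\ge c$. Letting $\ve\to0$ and then $\eta\to0$ gives \eqref{ray0}.

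We may assume that $r<1$. Put $r_1=\theta r$, $r_2=r$, $\nu=b_0/(1+b_0)$ and
\[
P(s)=\big(v(se)/s\big)^{1+b_0},\qquad Q(s)=\Lambda s^m\chi(s)^{1+b_0}.
\]
A dot denotes $s\,d/ds$, and an index $i=1,2$ denotes the value at $s=r_i$ or at $r_ie$. The function $P$ is increasing, and
\begin{equation}\label{Gamma}
D^2v(se)[e]=(1-\nu)s^{-1}P^{-\nu}\Gamma,\qquad\text{where}\quad\Gamma=\ddot P+\dot P-\nu\dot P^2/P>0.
\end{equation}

\medskip
\textit{Step 2. Variations with $\theta$ fixed.}
Near $re$ we have
\[
v(x)\ge\Big(v_\theta(x)^{1+b_0}+\Lambda U\big(\|x\|^\beta\chi(\|x\|)\big)^{1+b_0}\Big)^{1/(1+b_0)},
\]
with equality at $re$. The right-hand side is an increasing convex function of $v_\theta(x)$ and $\|x\|^\beta\chi(\|x\|)$. The latter function is convex near $re$, since $\beta>1$ and $\chi,\dot\chi,\ddot\chi>0$. Linearising, we see that $v-(P_1/P_2)^\nu v_\theta$ lies above an affine function near $re$, with equality at $re$. Hence
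\[
D^2v(r_2e)\ge\theta(P_1/P_2)^\nu D^2v(r_1e).
\]
By Lemma~\ref{matrix}, the quantity $R(D^2v(se))/(sP^\nu)$ is not larger at $r_2$ than at $r_1$. We insert \eqref{MA} and \eqref{Gamma}, and use $q(1-\nu)=(d+1)\nu$. The result is
\begin{equation}\label{across}
P_2^\nu\,\Gamma_2/g_2\le\theta^{-m}P_1^\nu\,\Gamma_1/g_1.
\end{equation}

\medskip
\textit{Step 3. Variations along the ray.}
The function $P(s_2)-P(s_1)-U(s_1/s_2)Q(s_2)$ has the local minimum $0$ at $(r_1,r_2)$. Set
\[
\delta=\ve/\theta,\qquad V=m\theta^m-\delta,\qquad Y=V+mU=m-(m+1)\delta.
\]
Varying $s_1$, we get $\dot P_1=VQ_2$ and $\ddot P_1\le(m^2\theta^m+\delta)Q_2$. Thus
\begin{equation}\label{Gamma1}
\Gamma_1/Q_2\le m(m+1)\theta^m-\nu V^2Q_2/P_1.
\end{equation}
As $\dot P_1\ge0$, we have $\delta\le m\theta^m$, that is, $\delta^{m+1}\le m\ve^m$. So $\delta$ tends to $0$ with $\ve$, and we may assume that $m/2\le Y\le m$.

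Let $X=(1+b_0)\dot\chi_2/\chi_2$. Since $\chi_2\le2$ and $\ddot\chi>0$, we have
\begin{equation}\label{X}
X\ge\tfrac12(\gamma r^\gamma+\eta),\qquad\dot Q_2=(m+X)Q_2,\qquad\ddot Q_2\ge(m^2+2mX+\nu X^2)Q_2.
\end{equation}
Varying $s_2$, we get $\dot P_2=(Y+UX)Q_2$ and
\begin{align*}
\ddot P_2/Q_2&\ge-m^2\theta^m-\delta+2V(m+X)+U(m^2+2mX+\nu X^2)\\
&=m^2-(m+1)^2\delta+2XY+\nu UX^2.
\end{align*}
Let $E=Q_2/P_2$. From $P_2-P_1=UQ_2$ we have $UE\le1$, and hence
\[
(Y+UX)^2E\le m^2E+2XY+UX^2.
\]
It follows that
\begin{equation}\label{Gamma2}
\Gamma_2/Q_2\ge m(m+1)-\nu m^2E+2(1-\nu)XY-C\delta.
\end{equation}

\medskip
\textit{Step 4. Conclusion.}
For $y\ge P_1$, let
\[
l(y)=m^2(y-P_1)+\theta^{-m}V^2Q_2\ge0,\qquad\Theta(y)=m(m+1)y^\nu-\nu y^{\nu-1}l(y).
\]
Then $\Theta'(y)=\nu my^{\nu-1}+\nu(1-\nu)y^{\nu-2}l(y)>0$. Also,
\[
l(P_2)=(m^2U+\theta^{-m}V^2)Q_2\ge(m^2-C\delta)Q_2.
\]
Therefore \eqref{across} and \eqref{Gamma1} give
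\[
0<\frac{g_1}{g_2}\,\frac{\Gamma_2}{Q_2}\le P_2^{-\nu}\Theta(P_1)\le P_2^{-\nu}\Theta(P_2)\le m(m+1)-\nu(m^2-C\delta)E.
\]
In particular, $E$ and $\Gamma_2/Q_2$ are bounded for small $\delta$. Since $|g_1/g_2-1|\le Cr^{2\gamma}$, comparison with \eqref{Gamma2} yields $X\le C(\delta+r^{2\gamma})$. If $\ve$ is so small that $C\delta\le\eta/2$, then \eqref{X} gives $r^\gamma\le Cr^{2\gamma}$. Thus $r\ge r_0$.
\end{proof}

The second maximum principle concerns three collinear points in arbitrary position. For a triple $(x_0,x_2,\theta)$ we write
\[
x_1=(1-\theta)x_0+\theta x_2,\qquad t_i=v(x_i),\qquad r=\|x_2-x_0\|.
\]
We set $\kappa=q/(d-1)$ and, for $M\ge1$,
\[
\omega(\theta)=\theta(1-\theta^M),\qquad\sigma(\theta)=\frac{1-\theta^M}{1-\theta},\qquad J(\theta)=\sigma-1+\frac{2\sigma}M-\theta^{M-1}.
\]
Here $1\le\sigma\le M$, and $\sigma/M$ is the mean value of $s^{M-1}$ on $[\theta,1]$. This mean is at least $\theta^{M-1}$, and by concavity it is at least $(1+\theta^{M-1})/2$ if $M\le2$. Hence
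\begin{equation}\label{J}
J\ge1/M\ \text{ for all $M$},\qquad J\ge\sigma\ \text{ if $M\le2$},\qquad J=1\ \text{ if $M=1$}.
\end{equation}

\begin{prop}\label{three}
In the H\"older case, fix $M\ge1$, $b\ge0$, $a\ge1+b$ and $\ve\in[0,1]$, and let
\begin{equation}\label{Phi}
\Phi(x_0,x_2,\theta)=\omega(\theta)\,r^a(1+r^\gamma)\,T^{-b},\qquad T=t_0+\ve t_2.
\end{equation}
There is $r_0>0$ with the following property. Let $0<\Lambda\le1$, and suppose that $\Delta-\Lambda\Phi$ has a non-positive local minimum at a triple in $B_1\times B_1\times(0,1)$ for which
\begin{equation}\label{small}
0<r<r_0,\qquad T>0,\qquad b\,r^aT^{-1-b}\le r^{2\gamma}.
\end{equation}
Assume also one of the following conditions:
\begin{enumerate}[(A)]
\item $a=M+1+b$;
\item $a=M+1$, $\ve=0$ and $t_0\le t_2$.
\end{enumerate}
Then
\begin{equation}\label{key}
\big((1-\theta)t_0+\theta t_2\big)^\kappa>\theta^{\frac{1-M}{d-1}}\Big((1-\theta)J(\theta)^{\frac1{d-1}}t_0^\kappa+\theta t_2^\kappa\Big).
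\end{equation}
\end{prop}

\begin{proof}
Let $-\eta\le0$ be the minimum value, $e=(x_2-x_0)/r$ and $Q=\Lambda r^a(1+r^\gamma)T^{-b}$. By \eqref{small},
\begin{equation}\label{QT}
bQ/T\le2r^{2\gamma}.
\end{equation}
If $x_i\ne o$, we put $k_i=D^2v(x_i)[x_2-x_0]$. The constants below do not depend on $\Lambda$ or on the triple.

\medskip
\textit{Step 1. Variations with $\theta$ fixed.}
Since $a\ge1+b$, the function $r^a(1+r^\gamma)T^{-b}$ is convex in $(r,T)$ and increasing in $r$. We replace it by its tangent plane, and we bound the distance of the endpoints from below by the $e$-component of their difference. It follows that, up to an affine function,
\[
w_0v(x_0+\xi_0)+w_2v(x_2+\xi_2)-v\big(x_1+(1-\theta)\xi_0+\theta\xi_2\big)
\]
has a local minimum at $\xi_0=\xi_2=o$. Here, by \eqref{QT} and $\omega\le M\theta(1-\theta)$,
\[
w_0=1-\theta+\frac{b\omega Q}T\le(1-\theta)(1+Cr^{2\gamma}),\qquad w_2=\theta+\frac{\ve b\omega Q}T\le\theta(1+Cr^{2\gamma}).
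\]

If $x_1=o$, then $x_2\ne o$, and varying $\xi_2$ shows that a $C^2$ function touches $v$ from above at $o$. Then $v(x)\le C\|x\|^2$ near $o$, which contradicts \eqref{volume}. Hence $x_1\ne o$. Lemma~\ref{matrix}, equation \eqref{MA} and the H\"older continuity of $g$ now give
\begin{equation}\label{transversal}
k_1^{\frac1{d-1}}t_1^\kappa\ge(1-Cr^{2\gamma})\Big((1-\theta)k_0^{\frac1{d-1}}t_0^\kappa+\theta k_2^{\frac1{d-1}}t_2^\kappa\Big).
\end{equation}
If one endpoint is $o$, we keep it fixed, and its term in \eqref{transversal} is read as $0$.

\medskip
\textit{Step 2. Variations along the line.}
Varying $\theta$ alone, we obtain
\begin{equation}\label{k1}
k_1\le-\omega''(\theta)Q=M(M+1)\theta^{M-1}Q.
\end{equation}
Let $\{i,j\}=\{0,2\}$ and $x_i\ne o$. We claim that, for small $r$,
\begin{equation}\label{ki}
k_i\ge(1+cr^\gamma)M(M+1)J_iQ,\qquad\text{where $J_2=1$ and $J_0=J(\theta)$.}
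\end{equation}

Let $\vartheta$ be the coefficient of $x_i$ in the convex combination $x_1$. We replace $x_i$ by $x_j+s(x_i-x_j)$ and $\vartheta$ by $\vartheta/s$, which leaves $x_j$ and $x_1$ unchanged. Let $\varphi(s)=v(x_j+s(x_i-x_j))$, and let $T(s)$ and $Q(s)$ be the values of $T$ and $Q$ for the new triple. Multiplying $\Delta+\eta-\Lambda\Phi$ by $s/\vartheta$, we find that
\begin{equation}\label{line}
\varphi(s)-t_j-\frac s\vartheta(t_1-\eta-t_j)-W(s)Q(s)
\end{equation}
has a local minimum at $s=1$. Here $W(s)=\frac s\theta\,\omega(\frac\theta s)$ if $i=2$, and $W(s)=\frac s{1-\theta}\,\omega(1-\frac{1-\theta}s)$ if $i=0$. At $s=1$ we have
\[
\begin{array}{llll}
W=1-\theta^M,&W'=M\theta^M,&W''=-M(M+1)\theta^M&\text{if $i=2$,}\\[2pt]
W=\theta\sigma,&W'=\sigma-M\theta^M,&W''=-M(M+1)(1-\theta)\theta^{M-1}&\text{if $i=0$.}
\end{array}
\]
In both cases $W,W'\in[0,M]$ and $W''\le0$. Using $\theta\sigma-\theta^M=\sigma-1$, we also get
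\begin{equation}\label{WJ}
M(M+1)W+2(M+1)W'+W''=M(M+1)J_i.
\end{equation}

Let $\rho=r^\gamma/(1+r^\gamma)$ and $F(s)=(1-\rho)s^a+\rho s^{a+\gamma}$, so that $Q(s)=Q\,F(s)(T(s)/T)^{-b}$. With $X=T'(1)/T$, we have at $s=1$
\begin{equation}\label{Qder}
Q'/Q=F'-bX,\qquad Q''/Q=F''-2bF'X+b(b+1)X^2-bT''/T,
\end{equation}
and $0\le T''\le k_i$. Let $X_*=1$ in case (A) and $X_*=0$ in case (B). If $X>0$, then $Q'\le CQ$, and the first order condition for \eqref{line} gives
\[
\varphi'(1)\le(t_1-t_j)/\vartheta+CQ\le t_i-t_j+CQ.
\]
Now $T'(1)$ equals $\varphi'(1)$ if $i=0$ and $\ve\varphi'(1)$ if $i=2$. Hence $X\le X_*+CQ/T$ in all cases.

The two polynomials in $X$ appearing in \eqref{Qder} are non-increasing for $X\le X_*$, because $F'\ge1+b$. Their values at $X_*$ are the first and second derivatives at $s=1$ of
\[
s^{-bX_*}F(s)=(1-\rho)s^{M+1}+\rho s^{M+1+\gamma}.
\]
Together with \eqref{QT}, this shows that for small $r$
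\[
Q'\ge(1+cr^\gamma)(M+1)Q,\qquad Q''\ge(1+cr^\gamma)M(M+1)Q-2r^{2\gamma}k_i.
\]
The second order condition for \eqref{line} reads $k_i\ge WQ''+2W'Q'+W''Q$. In view of \eqref{WJ} and $W''\le0$, it implies \eqref{ki} for small $r$.

\medskip
\textit{Step 3. Conclusion.}
By \eqref{k1} and \eqref{ki}, we have $k_i/k_1\ge(1+cr^\gamma)\theta^{1-M}J_i$. We insert this in \eqref{transversal}. For small $r$ the gain of order $r^\gamma$ exceeds the loss of order $r^{2\gamma}$. Since $t_1\le(1-\theta)t_0+\theta t_2$, we arrive at \eqref{key}.
\end{proof}

\section{Proof of Proposition~\ref{euclid}}\label{secprop}

We first explain how extremal triples are produced. Let $\Phi\ge0$ be continuous on $\cl B_1\times\cl B_1\times[0,1]$. Assume that $\Phi=0$ when $x_0=x_2$, that $\Phi\le C\theta(1-\theta)$, and that $\Phi\le C(\rho)\theta(1-\theta)r^2$ when $\|x_0\|,\|x_2\|\ge\rho>0$.

Then $\Phi/\Delta$ is bounded on the triples with $\max\{\|x_0\|,\|x_2\|\}\ge2\rho$. Indeed, if $r\ge\rho$, this follows from \eqref{defect1} and strict convexity. If $r<\rho$, it follows from the positive lower bound for $D^2v$ on $\cl B_1\setminus B_\rho$.

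Suppose that $\Phi/\Delta$ is unbounded. For $\eta>0$, let $1/\Lambda$ be the maximum of $\Phi/(\Delta+\eta)$, and call a triple \emph{extremal} if it attains this maximum. As $\eta\to0$ we have $\Lambda\to0$, so the endpoints of the extremal triples tend to $o$. An extremal triple has $r>0$ and $0<\theta<1$, and $\Delta-\Lambda\Phi$ attains its minimum $-\eta$ there. Reversing a triple does not change $\Delta$, so an extremal triple also satisfies
\begin{equation}\label{reverse}
\Phi(x_2,x_0,1-\theta)\le\Phi(x_0,x_2,\theta).
\end{equation}

\begin{lemma}\label{weighted}
In the H\"older case, assume that $m=1$, or that $1<m\le2$ and $d\ge4$, or that $m>1$ and $v(x)\ge c\|x\|$. Then there is $b\ge0$ such that
\[
\Delta(x,z,\tfrac12)\ge c\,\frac{\|x-z\|^{m+1+b}}{(v(x)+v(z))^b}\quad\text{for distinct $x,z\in B_1$.}
\]
\end{lemma}

\begin{proof}
We take $\Phi$ as in \eqref{Phi}, with $M=m$ and $a=m+1+b$, and show that $\Phi/\Delta$ is bounded for suitable $b$ and $\ve$.

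If $m=1$, we choose $b=0$ and $\ve=1$. Then $\kappa=J=1$, so the two sides of \eqref{key} are equal. By Proposition~\ref{three} there are no extremal triples with small $\eta$, and $\Phi/\Delta$ is bounded.

Let $m>1$, so that $\kappa=1-(m-1)/(d-1)\in(0,1)$. We claim that there are $b>0$ and $\beta'\ge1$ such that
\begin{equation}\label{choice}
v(x)\ge c\|x\|^{\beta'}\ \text{on $B_1$},\qquad(1+b)\beta'<a,\qquad\max_{0\le\theta\le1}\frac{\sigma^{(m-1)/b}}J<\kappa^{1-d}.
\end{equation}
If $v(x)\ge c\|x\|$, we take $\beta'=1$ and $b$ large. This works because $1/J\le m<\exp(m-1)\le\kappa^{1-d}$ by \eqref{J}.

If $m\le2$ and $d\ge4$, we take $\beta'=\beta$ from Proposition~\ref{rays}. The second condition in \eqref{choice} then means that $b<b_0$. By continuity it suffices to check the third condition for $b=b_0$. Let $y=(m-1)/q\in(0,1)$. We have $1/b_0-1=(m+1)/q\le3/q$, while $J\ge\sigma\ge\sigma^{m-1}$ and $\sigma\le2$. Therefore
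\[
\frac{\sigma^{(m-1)/b_0}}J\le\sigma^{(m-1)(1/b_0-1)}\le2^{3y}<(1+y)^3\le(1+y)^{d-1}=\kappa^{1-d}.
\]
This proves \eqref{choice}.

We decrease $\gamma$ so that $2\gamma<a-(1+b)\beta'$. We then fix $\ve\in(0,m^{-1/b})$ so small that
\begin{equation}\label{eps}
\Big(\frac{\sigma^{1/b}}{1-\ve m^{1/b}}\Big)^{m-1}\le\kappa^{1-d}J\quad\text{on $[0,1]$.}
\end{equation}
Since $T\ge cr^{\beta'}$, the function $\Phi$ has the properties listed at the beginning of this section, and \eqref{small} holds for small $r>0$.

Suppose that $\Phi/\Delta$ is unbounded, and take an extremal triple with $\eta$ small. It satisfies \eqref{key}, by Proposition~\ref{three}~(A). On the other hand, \eqref{reverse} gives
\[
t_0+\ve t_2\le\sigma(\theta)^{1/b}(t_2+\ve t_0).
\]
Hence $t_2>0$, and by \eqref{eps} the ratio $\tau=t_0/t_2$ satisfies $\tau^{m-1}\le\kappa^{1-d}J$. It follows that $\kappa\tau\le J^{1/(d-1)}\tau^\kappa$. By the concavity of $s^\kappa$,
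\[
\big(\theta+(1-\theta)\tau\big)^\kappa\le\theta^{\kappa-1}\big(\theta+(1-\theta)\kappa\tau\big)\le\theta^{\frac{1-m}{d-1}}\Big(\theta+(1-\theta)J^{\frac1{d-1}}\tau^\kappa\Big).
\]
This contradicts \eqref{key}.
\end{proof}

\begin{lemma}\label{subcritical}
In the H\"older case, if $m<1$, then there is $b>0$ such that $D^2v\ge c\,v^{-b}I$ on $B_1\setminus\{o\}$.
\end{lemma}

\begin{proof}
Fix $s\in(m+1,2)$ and $b>0$ with $s(1+b)<2$. Then $b<1$ and $2-sb>m+1$. We may assume that $2\gamma<2-s(1+b)$. Let
\[
\Phi=\theta(1-\theta)\,r^2(1+r^\gamma)\max\{t_0,r^s\}^{-b}.
\]
It suffices to show that $\Phi/\Delta$ is bounded, since we may then let $x_2\to x_0$. Suppose that it is not, and take an extremal triple with $\eta$ small.

Assume first that $t_0\le r^s$. As $s>m+1>\beta$, the first inequality in \eqref{ray1} gives $\|x_0\|\le r/2$ for small $r$, so $\|x_2\|\ge r/2$. The midpoint of $[x_0,x_2]$ equals $\frac14(2x_0)+\frac34(\frac23x_2)$. By convexity, \eqref{ray1} and Lemma~\ref{doubling},
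\[
\Delta(x_0,x_2,\tfrac12)\ge\tfrac12\big(v(x_2)-v_{2/3}(x_2)\big)-\tfrac14v(2x_0)\ge cr^{m+1}-Cr^s\ge\tfrac c2r^{m+1}.
\]
Then \eqref{defect1} gives $\Phi\le C\Delta$ at the triple, which is impossible for small $\eta$.

Therefore $t_0>r^s$, and \eqref{reverse} yields $t_2\ge t_0$. Proposition~\ref{three}~(B) applies with $M=1$, and it gives
\[
\big((1-\theta)t_0+\theta t_2\big)^\kappa>(1-\theta)t_0^\kappa+\theta t_2^\kappa.
\]
This is false, because $\kappa>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{euclid}]
All points below are close to $o$.

\emph{Claim (i).} Let $\|z\|\ge\|x\|>0$ and $x\ne z$, let $t=v(z)$, and let $E>0$ be the left-hand side of \eqref{monotone}. Then $x\in Z(z,2E)$ by \eqref{defect2}. If $2E\le t^N$, then Lemma~\ref{polynomial} and \eqref{shrink} give $\|x-z\|\le C(E/t^N)^{\gamma_1}$ with $\gamma_1$ universal. This inequality is trivial if $2E>t^N$. Lemma~\ref{doubling} gives $t\ge c\|x-z\|^{\beta_0}$, and we conclude that $E\ge c\|x-z\|^{N\beta_0+1/\gamma_1}$.

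\medskip
\emph{Claim (ii) for $q<2$.} Let $z\ne o$, $\lambda=-\ell_z(o)/4$ and $Z=Z(z,\lambda)$. We have $0<\lambda\le L\|z\|$, so $Z$ is close to $o$, and $o\notin Z$. If $x\in Z$, then $\ell_z(x)>-\lambda$, and hence
\[
v(2x)\ge\ell_z(2x)=2\ell_z(x)+4\lambda>2\lambda.
\]
Lemma~\ref{doubling} shows that $v\ge c\lambda$ on $Z$. The affine function $\ell=\ell_z+\lambda$ therefore satisfies $v<\ell\le v+\lambda\le Cv$ on $Z$.

We may thus apply Lemma~\ref{barrier} to $v-\ell$, with $s=q$. It gives $\ell\ge\delta\sup_Z\ell$ on $Z(z,\lambda/2)$, so $v(z)/C\le v\le Cv(z)$ on that section. For $x\in Z$, \eqref{ray1} yields
\[
c\|x\|^{m+1}\le v(x)+v(o)-2v(x/2)\le(v-\ell_z)(x)+(v-\ell_z)(o)\le5\lambda.
\]
So $\|z\|$ and $\diam Z$ are at most $C\lambda^{1/(m+1)}$. We apply \eqref{hess1} to $Z(z,\lambda/2)$ and use $m\ge1$ to obtain
\[
D^2v(z)\ge c\,\lambda^{\frac{m-1}{m+1}}I\ge c\,\|z\|^{m-1}I.
\]
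Integration along a segment gives \eqref{monotone} with $\alpha=1/m$. If the segment passes through $o$, the jump of the derivative there is non-negative.

\medskip
\emph{Claim (ii) for $q\ge2$.} If $m>1$, then $d=m+q>3$. Hence Lemma~\ref{weighted} applies in all the remaining cases. Let $z\ne o$ and $t=v(z)$. If $\|x-z\|\ge t/(2L)$, then $v(x)+v(z)\le5L\|x-z\|$, and Lemma~\ref{weighted} and \eqref{defect2} give
\[
v(x)-\ell_z(x)\ge c\|x-z\|^{m+1}.
\]
This proves \eqref{monotone} for such pairs. It also shows that $Z(z,ct^{m+1})$ lies in the ball of radius $t/(2L)$ centred at $z$, on which $t/2\le v\le2t$. Therefore \eqref{hess1} yields $D^2v\ge cv^{m-1}I$ in a punctured neighbourhood of $o$.

If $\|x-z\|<t/(2L)$, then $D^2v\ge ct^{m-1}I\ge c\|x-z\|^{m-1}I$ on $[x,z]$, and \eqref{monotone} follows again.

\medskip
\emph{Claim (iii).} Lemma~\ref{subcritical} gives \eqref{monotone} with $\alpha=1$. It also gives $\|G\|\le Cv^b$, where $G=(D^2v)^{-1}$ and $G(o)=0$. Let $x\ne z$, $t=v(z)\ge v(x)$ and $\lambda=t^N$. If $\|x-z\|^\gamma\le\lambda^2$, then Lemma~\ref{polynomial} and \eqref{hess2} give
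\[
\|G(x)-G(z)\|\le C\lambda^{-2}\|x-z\|^{2\gamma}\le C\|x-z\|^\gamma.
\]
Otherwise $\|G(x)-G(z)\|\le Ct^b\le C\|x-z\|^{b\gamma/(2N)}$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{bounded} and Corollary~\ref{cor}}\label{secthm}

In this section $K$ solves \eqref{problem}, and $d=n-1$, $q=1-p$, $m=n+p-2$. Given $e\in S^{n-1}$, we identify $e^\bot$ with $\R^d$ and let $v(x)=h_K(x+e)$. This is a non-negative convex Lipschitz function.

We first need $C^1$ smoothness at the endpoint $p=4-n$, which corresponds to the critical power in \cite{DS}. For completeness we give a direct proof. It is the argument of \cite[Proposition 1.3]{BBC}, with one bound of order $t$ improved to $o(t)$.

\begin{lemma}\label{C1}
If $p\le4-n$, then $\pa K$ is $C^1$.
\end{lemma}

\begin{proof}
Otherwise $\dim N(K,o)\ge2$, by Theorem~\ref{known}~(i). Choose $e$ in the relative interior of $N(K,o)$. In suitable coordinates $(s,y)\in\R\times\R^{d-1}$, there is $a>0$ such that $v(s,o)=0$ for $|s|\le3a$.

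The subdifferential of $v$ is the same at all points $(s,o)$ with $|s|<3a$. Hence, as $t\downarrow0$, the quotient $v(s,ty)/t$ decreases to a continuous function of $y$ alone. By Dini's theorem the convergence is uniform for $|s|\le2a$ and $\|y\|\le1$.

Thus $v(s\pm a,y)-v(s,y)=o(t)$ uniformly on $\Sigma_t=\{|s|\le a,\ \|y\|\le t\}$. The subgradients of $v$ at points of $\Sigma_t$ are bounded, and their first coordinates are $o(t)$. So $\mu_v(\Sigma_t)=o(t)$. On the other hand, $v\le Ct$ on $\Sigma_t$, and Lemma~\ref{transfer} gives $\mu_v(\Sigma_t)\ge ct^{d-1-q}=ct^{m-1}$. Hence $m>2$, that is, $p>4-n$.
\end{proof}

Assume now that $\pa K$ is $C^1$. Then $v$ is strictly convex for every choice of $e$. Let $u$ be its Legendre transform. The points of $\pa K$ with exterior normal $x+e$ are the points $y-u(y)e$ with $y\in\pa v(x)$, and $Du(y)=x$ for these $y$. So for each $\rho>0$, the graph of $-u$ over the open set $\pa v(B_\rho)$ is a neighbourhood in $\pa K$ of the face with normal $e$.

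If $x\ne o$ is close to $o$ and $y\in\pa v(o)$, then $\langle y,x\rangle\le\langle Dv(x/2),x\rangle$. Therefore \eqref{monotone} extends to $z=o$, with any subgradient in place of $Dv(z)$ and a smaller $c$. It follows that
\begin{equation}\label{dual}
\text{\eqref{monotone} implies that $Du$ is $\alpha$-H\"older on $\pa v(B_\rho)$ for small $\rho$.}
\end{equation}

If $h_K(e)=0$, then $N(K,o)$ is the ray spanned by $e$, and $m>0$ by Theorem~\ref{known}~(ii). Theorem~\ref{known}~(i) and Lemma~\ref{transfer} then show that $v$ satisfies the hypotheses of Proposition~\ref{euclid}.

\begin{proof}[Proof of Theorem~\ref{bounded}]
The last assertion follows from Lemma~\ref{C1} and Theorem~\ref{known}~(iii). Let $\pa K$ be $C^1$ and $e\in S^{n-1}$. By \eqref{dual} it suffices to prove \eqref{monotone}, with $\alpha$ depending only on $n$, $p$ and $\tau_2/\tau_1$.

If $h_K(e)=0$, this is Proposition~\ref{euclid}~(i). If $h_K(e)>0$, then near $o$ the function $v$ is differentiable, and $\det D^2v$ lies between two positive constants whose ratio is $2\tau_2/\tau_1$. The proof of \eqref{shrink} applies to the sections $Z(z,\lambda)$, with a fixed small $\lambda$, for all $z$ close to $o$. Together with \eqref{defect2} this gives \eqref{monotone}.
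\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In each of the four claims $\pa K$ is $C^1$, by Lemma~\ref{C1}, by assumption, or by Theorem~\ref{known}~(i). If $h_K(e)>0$, then Theorem~\ref{schauder}, applied in a small section, shows that $v$ is $C^{2,\alpha}$ with positive definite Hessian near $o$. So $\pa K$ is $C^{2,\alpha}$ near the point with normal $e$. It remains to consider $e$ with $h_K(e)=0$.

\emph{Claim (i).} Here $m<1$. By Proposition~\ref{euclid}~(iii) and \eqref{dual}, $Du$ is Lipschitz on $\pa v(B_\rho)$. Let $G=(D^2v)^{-1}$, with $G(o)=0$. We have $D^2u=G\circ Du$ where $Du\ne o$. The same identity holds almost everywhere on $\{Du=o\}$, where both sides vanish. Since $G\circ Du$ is H\"older continuous, $u$ is $C^{2,\alpha}$ for some $\alpha>0$.

\emph{Claims (ii) and (iii).} In (ii) we have $1\le m\le2$. In (iii), the condition $p>-1$ means that $q<2$, while $v(x)\ge c\|x\|$ if $o$ lies in the relative interior of a facet. In every case the claim follows from Proposition~\ref{euclid}~(ii) and \eqref{dual}.

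\emph{Claim (iv).} The facet is $F=\pa v(o)$, and $v(x)\ge c\|x\|$. For small $s>0$, let $r(s)$ be the maximum of $\|Du\|$ on $F+\cl B_s$. Then
\[
cs\le|(F+B_s)\setminus F|\le\mu_v(\cl B_{r(s)}\setminus\{o\})\le C\int_{B_{r(s)}}\|x\|^{-q}\,dx\le Cr(s)^m.
\]
So $r(s)\ge cs^{1/m}$. As $Du=o$ on $F$, the map $Du$ is not $\alpha$-H\"older for any $\alpha>1/m$. If $u$ were $C^2$, then $D^2u$ would vanish on $F$, and we would have $r(s)=o(s)$. This is also impossible, because $m\ge1$.
\end{proof}

The following example is a version of \cite[Example 4.2]{BBC}.

\begin{example}\label{example}
For $3-n\le p<1$ there is a solution of \eqref{problem}, with $f$ positive and H\"older continuous, that has $o$ in the relative interior of a facet.

Indeed, let $v(x)=\|x\|+\|x\|^{m+1}$ near $o$. The corresponding piece of hypersurface consists of the unit ball of $e^\bot$, surrounded by a smooth collar of revolution with positive curvature. We complete it to the boundary of a convex body which is smooth, with positive curvature, outside this facet. Near $o$ we have
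\[
v^q\det D^2v=m(m+1)(1+\|x\|^m)^q\big(1+(m+1)\|x\|^m\big)^{d-1},
\]
which is positive and Lipschitz. The facet does not contribute to $S_{K,p}$, because $h_K(e)=0$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor}]
Claim (i) is contained in Theorem~\ref{main}~(ii). In Claim (ii) we may assume that $\dim N(K,o)\le1$, so that $\pa K$ is $C^1$. If $p\le4-n$, we apply Theorem~\ref{main}~(ii). Otherwise $p>-1$, since $4-n\ge-1$ for $n\le5$, and we apply Theorem~\ref{main}~(iii).
\end{proof}

\end{document}
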